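\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Frobenius adjunctions as partial principal bundles]{Frobenius adjunctions as partial principal bundles, with application to geometric morphisms}
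\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary localic groupoid $\G$ and locale $X$, the adjunctions $\Loc/X\rightleftarrows[\G,\Loc]$ that satisfy Frobenius reciprocity are shown to be exactly the partial principal $\G$-bundles over $X$. The adjunctions are not assumed to be stable, order enriched or over a base. The classification extends to adjunctions between the categories of actions of any two localic groupoids, and shows that all of them are stably Frobenius. As an application, the Frobenius adjunctions between the categories of locales of two Grothendieck toposes are identified with the partial geometric morphisms that have exponentiable domain. The geometric morphisms are those for which the right adjoint preserves $1+1$.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find all adjunctions $\Loc/X\rightleftarrows[\G,\Loc]$ that satisfy Frobenius reciprocity. Here $X$ is a locale and $[\G,\Loc]$ is the category of locales acted on by a localic groupoid $\G$.

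Townsend \cite[Theorems 3.3 and 4.1]{T15} showed that, in a cartesian category $\C$, principal $\G$-bundles over $X$ correspond to Frobenius adjunctions $\C/X\rightleftarrows[\G,\C]$, subject to three conditions:
\begin{enumerate}
\item[(a)] the connected components adjunction $\Sigma_\G\dashv\G^*$ exists and is stably Frobenius;
\item[(b)] the adjunctions considered are stably Frobenius;
\item[(c)] the adjunctions considered are over $\C$.
\end{enumerate}
He dispensed with (b) for a group and $X=1$, and in general reduced it to Frobenius reciprocity for one sliced adjunction \cite[Proposition 3.1, Corollary 3.4]{T15}. In \cite{T17} he extended the correspondence to Hilsum--Skandalis maps, again under (a), (b) and (c).

We first remove (a) and (b) for every $\C$ (Theorem \ref{cartesian}). Condition (c) cannot be removed in that generality. Our main result, Theorem \ref{main}, is that for locales it can be removed too, and that the only new adjunctions are those given by \emph{partial} principal bundles. When $\G$ is open or proper, such a bundle is a principal bundle over an exponentiable subobject $D\rightarrowtail X$. We describe these subobjects explicitly: they are the monomorphisms that are, locally on $D$, locally closed embeddings. The bundle is defined over all of $X$ exactly when the right adjoint preserves $1+1$. Theorem \ref{two} gives the corresponding classification of Frobenius adjunctions $[\HH,\Loc]\rightleftarrows[\G,\Loc]$, with no hypothesis on either groupoid.

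Geometric morphisms were represented in \cite{T10} as Frobenius adjunctions between categories of locales that respect the Sierpi\'nski locale and its order. That paper also characterises them by order enrichment, the double power monad and preservation of finite coproducts. For Grothendieck toposes our results determine what Frobenius reciprocity means on its own: it characterises partial geometric morphisms with exponentiable domain (Theorem \ref{topos}).

Section 2 fixes notation and Section 3 treats a general cartesian category. Section 4 gives a criterion for a colimit of locales to be stable under pullback. Section 5 proves the main theorem. The method is to study the image of the Sierpi\'nski locale under the right adjoint, and to read off from its opens the locally closed pieces of $X$ over which the bundle is defined. Section 6 describes the domain of a partial bundle, Section 7 passes to two groupoids, and Section 8 contains the application to toposes. From Section 4 onwards we work classically, over $\Set$.

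\section{Principal $\G$-bundles in a cartesian category}

A category is \emph{cartesian} if it has finite limits. Formulae involving elements refer to generalised elements. For $f:Y\to X$ we have the adjunction $\Sigma_f\dashv f^*$ between slices. It is also written $\Sigma_Y\dashv Y^*$, and a right adjoint to $Y^*$ is written $\Pi_Y$.

An adjunction $L\dashv R$ between cartesian categories is \emph{Frobenius} if the canonical map $L(RA\times W)\to A\times LW$ is always invertible. It is \emph{stably Frobenius} if the canonical map
\[
L(W\times_{RA}RB)\longrightarrow LW\times_AB
\]
is invertible for all $LW\to A\leftarrow B$. Both properties are preserved by composition, and $\Sigma_f\dashv f^*$ has both. In a display $\D\rightleftarrows\D'$ the left adjoint has domain $\D$. Morphisms of adjunctions are natural transformations of left adjoints.

Let $\G$ be a groupoid in a cartesian category $\C$, with source and target maps $d_0,d_1:G_1\to G_0$. An object $A$ of $[\G,\C]$ consists of an object $|A|$, an anchor $|A|\to G_0$ and a left action $(g,a)\mapsto ga$. We often omit the bars. The functor $|-|$ preserves pullbacks and reflects isomorphisms, and products in $[\G,\C]$ are fibre products over $G_0$.

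Put $\G^*Y=G_0\times Y$, with $\G$ acting on the first factor. Morphisms $A\to\G^*Y$ are then invariant maps $|A|\to Y$. The universal invariant map out of $|A|$, if there is one, is the coequalizer $|A|\to\Sigma_\G A$ of the action and the projection.

Let $\Gamma$ be $G_1$, anchored by $d_1$ and acted on by left multiplication. Consider the natural invariant maps
\[
\alpha_A:|\Gamma\times A|\longrightarrow|A|,\qquad(g,a)\mapsto g^{-1}a .
\]
They have two properties.
\begin{enumerate}
\item[(A1)] $\alpha_A$ is universal among invariant maps. Indeed it is split by $a\mapsto(1,a)$, and any invariant $f$ satisfies $f(g,a)=f(1,g^{-1}a)$.
\item[(A2)] For $B\to A$, the object $\Gamma\times B$ is the pullback of $\G^*|B|\to\G^*|A|$ along $\alpha_A$. The inverse of the comparison map is $(g,a,b)\mapsto(g,gb)$.
\end{enumerate}

The following definition is that of \cite{K89,T15}.

\begin{definition}
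A \emph{principal $\G$-bundle over $X$} is a $\G$-object $P$ with an invariant map $\pi:P\to X$ such that $\pi$ is an effective descent morphism and the map $G_1\times_{G_0}P\to P\times_XP$, $(g,p)\mapsto(gp,p)$, is invertible.
\end{definition}

Any $\G$-object $P$ with an invariant map to $X$ defines a functor
\[
L_P:\C/X\to[\G,\C],\qquad W\mapsto P\times_XW .
\]

\begin{lemma}\label{slice}
$P$ is principal over $X$ if and only if $L_P$ induces an equivalence $\C/X\to[\G,\C]/P$. In particular, principal bundles are stable under pullback.
\end{lemma}

\begin{proof}
Objects of $[\G,\C]/P$ are actions of the action groupoid of $P$. If $(g,p)\mapsto(gp,p)$ is invertible, this groupoid is the kernel pair of $\pi$, and the functor is the comparison with descent data. So it suffices to show that $(g,p)\mapsto(gp,p)$ is invertible when the functor is an equivalence.

By (A1), morphisms $\Gamma\times P\to P\times_XW$ over $P$ correspond to morphisms $|P|\to W$ over $X$. Thus
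\[
\Gamma\times P\to P\times_X|P|,\qquad(g,p)\mapsto(p,g^{-1}p),
\]
is a universal arrow to the functor. A universal arrow to an equivalence is invertible, which gives the claim. For the last assertion, slice the equivalence over an object of $\C/X$.
\end{proof}

\section{Frobenius adjunctions over a base}

We say that $L\dashv R:\C/X\rightleftarrows[\G,\C]$ is \emph{over $\C$} if it comes with an isomorphism $R\G^*\cong X^*$. Equivalently, it comes with a natural family of universal invariant maps $\rho_W:|LW|\to W$. Morphisms over $\C$ must commute with these maps. If $\Sigma_\G$ exists this is the condition $\Sigma_\G L\cong\Sigma_X$ of \cite{T15,T17}.

The next proposition recovers a Frobenius adjunction into $[\G,\C]$ from its composite with $\Sigma_\G$.

\begin{proposition}\label{transfer}
Let $\D$ be cartesian and let $L\dashv R:\D\rightleftarrows[\G,\C]$ be Frobenius. Suppose that $K=R\G^*$ has a left adjoint $M$, and put $Q=R\Gamma$.
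\begin{enumerate}
\item[(i)] There is a natural isomorphism $|LW|\cong M(Q\times W)$, under which the universal invariant map $|LW|\to MW$ is $M(\pr_2)$.
\item[(ii)] If $V$ admits a morphism to $Q$, then $M(KY\times V)\to Y\times MV$ is invertible for every $Y$.
\item[(iii)] If $M\dashv K$ is stably Frobenius, then so is $L\dashv R$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (A1) and Frobenius reciprocity,
\[
\Hom(|LW|,Y)\cong\Hom(\Gamma\times LW,\G^*Y)\cong\Hom(Q\times W,KY).
\]
This gives the isomorphism in (i). The universal arrow $u_W:Q\times W\to K|LW|$ is $R\alpha_{LW}\circ(1\times\eta_W)$, where $\eta$ is the unit of $L\dashv R$. The rest of (i) holds because $q\alpha=q\,\pr_2$ for any invariant map $q$.

Now take $f:LW\to A$ and $B\to A$. Put $W'=W\times_{RA}RB$, and let $f':LW'\to B$ be the transpose of the second projection. Applying $R$ to (A2) and pulling back gives
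\[
Q\times W'\cong(Q\times W)\times_{K|A|}K|B|,
\]
where $Q\times W\to K|A|$ is $K|f|\circ u_W$ and the projection to $K|B|$ is $K|f'|\circ u_{W'}$. Hence the map underlying $LW'\to LW\times_AB$ is the canonical map
\[
M\big((Q\times W)\times_{K|A|}K|B|\big)\longrightarrow M(Q\times W)\times_{|A|}|B| .
\]
This proves (iii). With $A=1$ and $B=\G^*Y$ it proves (ii) for $V=Q\times W$. Any $V$ with a morphism to $Q$ is a retract of $Q\times V$, and a retract of an isomorphism is an isomorphism. So (ii) holds in general.
\end{proof}

\begin{theorem}\label{cartesian}
Let $\G$ be any groupoid in a cartesian category $\C$, and $X$ any object. Then $P\mapsto L_P$ is an equivalence from the category of principal $\G$-bundles over $X$ to the category of Frobenius adjunctions $\C/X\rightleftarrows[\G,\C]$ over $\C$. Every such adjunction is stably Frobenius.
\end{theorem}

\begin{proof}
If $P$ is principal then, by Lemma \ref{slice}, $L_P$ is an equivalence followed by $\Sigma_P$. So it has a right adjoint $R$ and the adjunction is stably Frobenius. The equivalence takes $X^*Y$ to $P\times\G^*Y$. Hence $R\G^*\cong X^*$, with $\rho_W$ the projection $P\times_XW\to W$.

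Conversely let $L\dashv R$ be Frobenius and over $\C$. It is stably Frobenius by Proposition \ref{transfer}(iii) with $M=\Sigma_X$. From here the argument is close to that of \cite[Section 4]{T17}. Put $P=L1$ and $\pi=\rho_1$. Each $W$ in $\C/X$ is the pullback of $X^*W\to X^*X$ along the diagonal $1\to X^*X$. Therefore $(L!,\rho_W):LW\to P\times_XW$ is invertible.

The induced functor $\C/X\to[\G,\C]/P$ has the right adjoint $B\mapsto1\times_{RP}RB$, and stability makes the counit invertible. The functor reflects isomorphisms, because $W$ is the universal invariant quotient of $LW$. By a triangle identity the unit is invertible too, so $P$ is principal by Lemma \ref{slice}.

Finally, the transformations $L_P\to L_{P'}$ that commute with the projections to $W$ are exactly those of the form $f\times_X1$, for a $\G$-map $f:P\to P'$ over $X$.
\end{proof}

\begin{remark}\label{sharp}
Neither remaining condition can be dropped for general $\C$. For a non-trivial group $G$, the functor $G^*:\Set\to[G,\Set]$ is a left adjoint over $\Set$, but $G^*1$ is not principal. On the category of finite posets, reversal of the order is an equivalence, and so is Frobenius. It fixes $1$ and is not isomorphic to the identity, so it is not of the form $L_P$.
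\end{remark}

\section{Stability of colimits of locales}

We write $\Op Y$ for the frame of a locale $Y$ and $\Si$ for the Sierpi\'nski locale, so that $\Hom(Y,\Si)=\Op Y$. If $W$ is a locale over $X$ and $T$ is a sublocale of $X$, then $W_T$ denotes $W\times_XT$. We use the following standard facts; see \cite{J82} and \cite[Part C]{J02}.
\begin{enumerate}
\item[(L1)] Colimits of locales are limits of frames, computed in $\Set$. The opens of a product or fibre product are joins of finite meets of opens pulled back from the factors. Regular monomorphisms are sublocale embeddings. Sublocales form a coframe, and pullback preserves their intersections and finite unions.
\item[(L2)] Write $f\sqsubseteq g$ if $f^{-1}U\le g^{-1}U$ for every open $U$. Restricting along $0,1:Y\to\Si\times Y$ identifies maps out of $\Si\times Y$ with pairs $f\sqsubseteq g$ of maps out of $Y$. In particular these two sections are jointly epic.
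\item[(L3)] If $T$ is a locally closed sublocale of $X$, then $\Pi_T$ exists \cite{N81}. So pullback to $T$ preserves colimits.
\item[(L4)] Open surjections are stable under pullback and are effective descent morphisms \cite{JT84}. In particular each is the coequalizer of its kernel pair.
\end{enumerate}
Call a locale \emph{Hausdorff} if its diagonal is closed. Regular locales are Hausdorff, and so are products and sublocales of Hausdorff locales. The next lemma is presumably well known.

\begin{lemma}\label{cover}
Every locale $Y$ admits an open surjection from a Hausdorff locale.
\end{lemma}

\begin{proof}
Map the Cantor space $2^\N$ to the Sierpi\'nski space by sending the zero sequence to the closed point and every other sequence to the open point. This is a continuous surjection, and it is open because the zero sequence is not isolated. So its $I$-th topological power is a continuous open surjection for any set $I$, and induces an open surjection of locales. The domain is regular. The codomain has the free frame on $I$ as its topology, so it is the locale $\Si^I$. Embed $Y$ in $\Si^I$, with $I=\Op Y$, and pull back.
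\end{proof}

For quotient maps of Hausdorff spaces, the link between stability under products and stability under pullbacks goes back to \cite{M68,DK70}. Lemma \ref{cover} gives a version for locales that needs no separation axiom.

\begin{proposition}\label{stable}
Let $Y$ be the colimit of a small diagram of locales $(Y_i)$. For a locale $B$ over $Y$ put $N(B)=\colim_i(Y_i\times_YB)$. Suppose that $N(A\times B)\to A\times N(B)$ is invertible for every $B$ over $Y$ and every locale $A$. Then the canonical map $c_B:N(B)\to B$ is invertible for every $B$ over $Y$.
\end{proposition}

\begin{proof}
We make two observations about a map $B'\to B$ over $Y$.

(1) \emph{If $B$ is Hausdorff then $N(B')\cong B'\times_BN(B)$.} The graph $B'\to B'\times B$ is closed. By (L3), $N(B')$ is the pullback along it of $N(B'\times B)\cong B'\times N(B)$.

(2) \emph{If $B'\to B$ is an open surjection, then $N(B)$ is the coequalizer of $N(B'\times_BB')\rightrightarrows N(B')$.} This follows from (L4), since colimits commute with coequalizers.

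Choose an open surjection $Y'\to Y$ with $Y'$ Hausdorff. Its fibre powers $Y''$ and $Y'''$ over $Y$ are Hausdorff. By (1), the naturality squares of $c$ at all maps over $Y$ between $Y'$, $Y''$ and $Y'''$ are pullbacks. So $N(Y'')\rightrightarrows N(Y')$ is a descent datum for $Y'\to Y$.

By (L4) there is a locale $E$ over $Y$ with compatible isomorphisms $N(Y')\cong Y'\times_YE$ and $N(Y'')\cong Y''\times_YE$, and $E$ is the coequalizer of the pair. By (2) this coequalizer is $N(Y)=Y$. Thus $E\to Y$ is invertible, and so is $c_{Y'}$.

By (1), $c_B$ is now invertible whenever $B\to Y$ factors through $Y'$. For general $B$, apply (2) to $B\times_YY'\to B$.
\end{proof}

\section{Partial principal bundles and Frobenius reciprocity}

In this section $\G$ is any localic groupoid and $X$ is any locale. The functor $\Sigma_\G$ exists, but $\Sigma_\G\dashv\G^*$ need not be Frobenius \cite[Section 5]{T15}.

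\begin{definition}
A \emph{partial principal $\G$-bundle over $X$} is a $\G$-locale $P$ with an invariant map $\pi:P\to X$, for which there are locally closed sublocales $T_i$ of $X$ such that
\begin{enumerate}
\item[(i)] each $P_{T_i}\to T_i$ is a principal $\G$-bundle; and
\item[(ii)] the interiors of the sublocales $P_{T_i}$ cover $P$.
\end{enumerate}
The $T_i$ are not part of the structure and need not cover $X$. Morphisms are $\G$-maps over $X$.
\end{definition}

\begin{lemma}\label{rigid}
Let $P$ and $P'$ be $\G$-locales with invariant maps to $X$. Any family of locale maps $\rho_W:P\times_XW\to W$, natural in $W\in\Loc/X$, is the family of projections. Every natural transformation $L_P\to L_{P'}$ is induced by a unique $\G$-map $P\to P'$ over $X$.
\end{lemma}

\begin{proof}
Naturality gives $\pr_2^{-1}V\subseteq\rho_W^{-1}V$ for each sublocale $V$ of $W$. Applied to an open $V$ and to its closed complement, this yields $\pr_2^{-1}V=\rho_W^{-1}V$. So $\rho_W=\pr_2$.

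It follows that any $\tau:L_P\to L_{P'}$ commutes with the projections to $W$. In particular $\tau_X$ is a map over $X$, and naturality at $W\to X$ gives $\tau_W=\tau_X\times_X1$.
\end{proof}

\begin{proposition}\label{easy}
If $P$ is a partial principal bundle, then $L_P$ has a right adjoint and the adjunction is stably Frobenius.
\end{proposition}

\begin{proof}
Let $T$ range over the poset of locally closed sublocales over which $P$ is principal. By Lemma \ref{slice} this poset is closed under binary intersections.

For each $W$, the $\G$-locale $P\times_XW$ is the colimit of the $P_T\times_XW$. Indeed, a compatible family of $\G$-maps glues uniquely over the open cover given by the interiors of the $P_T$. One checks on the same cover that the glued map extends the family and is equivariant.

By Theorem \ref{cartesian}, $L_{P_T}:\Loc/T\to[\G,\Loc]$ has a right adjoint $R_T$. Hence
\[
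\Hom(P\times_XW,A)\cong\lim_T\Hom(P_T\times_XW,A)\cong\lim_T\Hom_X(W,\Pi_TR_TA),
\]
and $RA=\lim_T\Pi_TR_TA$ defines a right adjoint to $L_P$.

Since $L_P\Sigma_T\cong L_{P_T}$, we have $T^*R\cong R_T$. The canonical map $L_P(W\times_{RA}RB)\to L_PW\times_AB$ lies over $P$. Its pullback to $P_T$ is therefore the canonical map for $L_{P_T}\dashv R_T$ at $W_T$, which is invertible. So it is invertible over an open cover of $P$, and hence invertible.
\end{proof}

For the converse, fix a Frobenius adjunction $L\dashv R:\Loc/X\rightleftarrows[\G,\Loc]$ and put
\[
M=\Sigma_\G L,\qquad K=R\G^*,\qquad\Lambda=K\Si .
\]
Then $M\dashv K$. The set $\Lambda(W)=\Hom_X(W,\Lambda)$ is naturally isomorphic to the frame $\Op(MW)$. Its lattice operations are induced by the images under $K$ of those of $\Si$.

Write $\lambda:\Lambda\to X$ for the structure map and $0,1:X\to\Lambda$ for the bottom and top sections. For an open $U$ of $\Lambda$ put $U_0=0^{-1}U$ and $U_1=1^{-1}U$.

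Part (i) of the next lemma is what replaces a hypothesis of order enrichment. Part (ii) is a form of Phoa's principle from synthetic domain theory \cite{H91}.

\begin{lemma}\label{phoa}
\textup{(i)} For every open $U$ of $\Lambda$ we have $U_0\le U_1$ and $\lambda^{-1}U_0\le U\le\lambda^{-1}U_1$.

\textup{(ii)} Two maps $\Lambda\times_XW\to\Lambda$ over $X$ are equal if they agree on the sections $W\to\Lambda\times_XW$ given by $0$ and $1$.
\end{lemma}

\begin{proof}
(i) Since $K$ preserves products, the join map $\Si^\N\to\Si$ gives a map $J:\Lambda^\N\to\Lambda$, the power being taken in $\Loc/X$. Let $z:X\to\Lambda^\N$ have all coordinates $0$. Let $e_n$ have $n$-th coordinate $1$ and all others $0$. Then $Jz=0$ and $Je_n=1$.

The open $J^{-1}U$ is a join of opens $B$ that each involve only finitely many coordinates. For such a $B$, and $n$ not among those coordinates,
\[
z^{-1}B=e_n^{-1}B\le e_n^{-1}J^{-1}U=U_1 .
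\]
Taking the join over $B$ gives $U_0\le U_1$. That is, $0\sqsubseteq1$.

The relation $\sqsubseteq$ is preserved by pairing and by composition. Hence
\[
0\lambda=\mathrm{id}\wedge0\lambda\sqsubseteq\mathrm{id}\wedge1\lambda=\mathrm{id}=\mathrm{id}\vee0\lambda\sqsubseteq\mathrm{id}\vee1\lambda=1\lambda,
\]
which is the second claim.

(ii) Such maps transpose to maps $L(\Lambda\times_XW)\to\G^*\Si$. Frobenius reciprocity identifies the locale underlying $L(\Lambda\times_XW)$ with $\Si\times|LW|$. It identifies the images under $L$ of the two sections with the jointly epic pair of (L2).
\end{proof}

By (i) and (L2) there is a unique map $\varphi:\Si\times X\to\Lambda$ over $X$ that preserves $0$ and $1$. Let $\T$ be the poset of locally closed sublocales of $X$ over which $\varphi$ is invertible. Any locally closed sublocale of a member of $\T$ is again in $\T$. For an open $U$ of $\Lambda$, let $T_U$ be the locally closed sublocale $U_1\setminus U_0$.

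\begin{lemma}\label{colimit}
\textup{(i)} Each $T_U$ belongs to $\T$. Over $T_U$, the open $\varphi^{-1}U$ is $\{1\}\times T_U$.

\textup{(ii)} There is an isomorphism $MW\cong W$, natural in those $W\to X$ that factor through a member of $\T$.

\textup{(iii)} For every $W$ over $X$, the maps $W_T\cong M(W_T)\to MW$ exhibit $MW$ as $\colim_{T\in\T}W_T$.
\end{lemma}

\begin{proof}
(i) Over $T=T_U$, the open $U$ contains the section $1$ and misses the section $0$. So its classifying map gives $\chi:\Lambda_T\to\Si\times T$, over $T$, preserving $0$ and $1$. Then $\chi\varphi=\mathrm{id}$ by (L2), and $\varphi\chi=\mathrm{id}$ by Lemma \ref{phoa}(ii). Both claims follow.

(ii) For such $W$, composition with $\varphi$ is a natural bijection $\Op W\to\Lambda(W)\cong\Op(MW)$. It preserves binary meets, because the two maps $\Si\times\Si\times X\to\Lambda$ to be compared agree on the four jointly epic sections. So it is an order isomorphism, and hence an isomorphism of frames.

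(iii) We must show that restriction $\Lambda(W)\to\lim_T\Lambda(W_T)$ is bijective. Let $w:W\to X$ be the structure map. Let $Z_U$ be the complement of $T_U$ in $X$, and put $Z=\bigcap_UZ_U$.

We claim that $W_Z$ and the $W_T$, for $T\in\T$, are jointly epic in $W$. Let $W'$ be their union. Then $W'\cup W_{Z_U}=W$ for every $U$, so the coframe law gives
\[
W'=W'\cup W_Z=\bigcap_U\,(W'\cup W_{Z_U})=W,
\]
as claimed.

For every $U$, the opens $U_0$ and $U_1$ have the same trace on $Z$. By Lemma \ref{phoa}(i), the only map $W_Z\to\Lambda$ over $X$ is therefore $0w$. Together with the claim, this proves injectivity.

For surjectivity, take a compatible family $f_T:W_T\to\Lambda$. By (ii) it corresponds to a compatible family of opens $s_T\in\Op(W_T)$. The opens of $W$ between $w^{-1}U_0$ and $w^{-1}U_1$ correspond bijectively, by taking traces, to the opens of $W_{T_U}$. Define $\theta(U)$ to be the one with trace $s_{T_U}$.

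Let $T\in\T$. The opens $\theta(U)|_{W_T}$ and $f_T^{-1}U$ both lie between the inverse images of $U_0$ and $U_1$. Both have trace $s_{T\cap T_U}$ on $W_{T\cap T_U}$, the second by (i). So they are equal. On $W_Z$, the open $\theta(U)$ restricts to $(0w)^{-1}U$.

Thus $\theta:\Op\Lambda\to\Op W$ becomes a frame homomorphism after composition with each member of a jointly injective family of frame homomorphisms. So $\theta$ is itself a frame homomorphism. If $U=\lambda^{-1}O$ then $U_0=U_1=O$, and $\theta(U)=w^{-1}O$. Hence $\theta$ defines a map $W\to\Lambda$ over $X$ that restricts to each $f_T$.
\end{proof}

So far Frobenius reciprocity has been used only for $\G^*\Si$. We now use it in full.

\begin{theorem}\label{main}
Let $\G$ be any localic groupoid and $X$ any locale. Then $P\mapsto L_P$ is an equivalence from the category of partial principal $\G$-bundles over $X$ to the category of all Frobenius adjunctions $\Loc/X\rightleftarrows[\G,\Loc]$. Every such adjunction is stably Frobenius.
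\end{theorem}

\begin{proof}
By Proposition \ref{easy} and Lemma \ref{rigid}, it remains to show that the adjunction $L\dashv R$ fixed above comes from a partial principal bundle.

By Lemma \ref{colimit}(iii), the inclusions $W_T\to W$ induce a natural map $MW\to W$. Let $\rho_W:|LW|\to MW\to W$ be the resulting natural invariant map. Put $P=L1$, $\pi=\rho_1$ and $Q=R\Gamma$. Throughout, $T$ ranges over $\T$.

\emph{Step 1. If $V$ admits a map to $Q$ over $X$, then the colimit $MV=\colim V_T$ is preserved by products with any locale $A$.} For $V'$ over $T$ we have
\[
\Hom_X(V',KA)\cong\Hom(MV',A)\cong\Hom(V',A).
\]
So $(KA)_T\cong A\times T$, and the projection to $A$ is the composite $(KA)_T\to MKA\to A$. By Lemma \ref{colimit}(iii), the canonical map $M(KA\times_XV)\to A\times MV$ is therefore the comparison
\[
\colim(A\times V_T)\longrightarrow A\times\colim V_T .
\]
It is invertible by Proposition \ref{transfer}(ii).

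\emph{Step 2. The map $(L!,\rho_W):LW\to P\times_XW$ is invertible.} By Proposition \ref{transfer}(i), $|P|\cong MQ=\colim Q_T$. In particular $|P|$ maps to $Q$ over $X$. By (L3),
\[
|P|_T\cong\colim_{T'\in\T}Q_{T'\cap T}\cong Q_T .
\]
So for any locale $B$ over $|P|$, the pullback of the diagram $(Q_T)$ to $B$ is the diagram $(B_T)$, and $B$ maps to $Q$ over $X$. Step 1 now supplies the hypothesis of Proposition \ref{stable}. Taking $B=|P|\times_XW$, we conclude that
\[
M(Q\times_XW)=\colim(Q_T\times_XW)\longrightarrow|P|\times_XW
\]
is invertible. By Proposition \ref{transfer}(i), this is the map underlying $(L!,\rho_W)$. Thus $L\cong L_P$.

\emph{Step 3. Each $P_T\to T$ is principal.} The adjunction $L\Sigma_T\dashv T^*R$ is Frobenius. By Lemma \ref{colimit}(ii), $\rho_W$ is a universal invariant map for every $W$ over $T$, so this adjunction is over $\Loc$. Apply Theorem \ref{cartesian}.

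\emph{Step 4. The interiors of the $P_T$ cover $P$.} The counit $P\times_X\Lambda\cong L\Lambda\to\G^*\Si$ classifies an open $E$ of $P\times_X\Lambda$. By naturality of the counit, $E$ pulls back to the empty open of $P$ along $0$, and to the whole of $P$ along $1$.

Write $E$ as a join of rectangles $O\times_XU$, with $O$ open in $P$ and $U$ open in $\Lambda$. Then $O\wedge\pi^{-1}U_0$ is empty for each rectangle, and the opens $O\wedge\pi^{-1}U_1$ cover $P$. The open $O\wedge\pi^{-1}U_1$ is thus contained in $P_{T_U}$, and $T_U\in\T$ by Lemma \ref{colimit}(i).
\end{proof}

\section{The domain of a partial bundle}

We begin with the trivial group. Niefield \cite{N81} proved that a sublocale is exponentiable exactly when it is locally closed. Theorem \ref{main} extends this to all monomorphisms.

\begin{proposition}\label{mono}
For a map of locales $D\to X$ the following are equivalent:
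\begin{enumerate}
\item[(1)] it is a partial principal bundle for the trivial group;
\item[(2)] it is a monomorphism, and $D$ is covered by opens on which it is a locally closed embedding;
\item[(3)] it is a monomorphism and is exponentiable in $\Loc/X$.
\end{enumerate}
\end{proposition}

\begin{proof}
A principal bundle for the trivial group is an isomorphism.

Assume (1). Then $D$ is covered by opens $O$ with $O\subseteq D_T\cong T$ for some locally closed $T$. Each $O\to X$ is a locally closed embedding, and $D\times_XO\cong O$. So a projection $D\times_XD\to D$ is invertible over an open cover, and $D\to X$ is monic. This proves (2). Conversely, the opens in (2) serve as the $T_i$ in (1).

Assume (1) again. By Proposition \ref{easy}, $L_D:\Loc/X\to\Loc$ has a right adjoint $K$. For $B$ over $D$, the pullback of $KB\to KD$ along the unit $X\to KD$ is $\Pi_DB$. This proves (3).

Assume (3). As $D\to X$ is monic, $\Sigma_D:\Loc/D\to\Loc/X$ is full and faithful, and hence so is $\Pi_D$. Since $D^*$ preserves products, $D^*\dashv\Pi_D$ is Frobenius. So $L_D$ is the left adjoint of a composite of Frobenius adjunctions, and (1) follows from Theorem \ref{main} and Lemma \ref{rigid}.
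\end{proof}

The adjunction $\Sigma_\G\dashv\G^*$ is Frobenius whenever $\G$ is open or proper \cite[Proposition 5.2 and its proof]{T15}, so the next result covers both cases.

\begin{corollary}\label{domain}
Suppose that $\Sigma_\G\dashv\G^*$ is Frobenius. Then the partial principal $\G$-bundles over $X$ are exactly the composites $P\to D\rightarrowtail X$ of a principal $\G$-bundle with an exponentiable monomorphism. Necessarily $D=\Sigma_\G P$.
\end{corollary}

\begin{proof}
Let $P$ be partial principal. Then $\Sigma_\G L_P$ is the left adjoint of a Frobenius adjunction, so $\Sigma_\G L_P\cong L_D$ for an exponentiable monomorphism $D\to X$. By Lemma \ref{rigid}, the quotient maps $P\times_XW\to D\times_XW$ commute with the projections to $W$. In particular $\pi$ factors through $D=\Sigma_\G P$.

For $W$ over $D$ we have $D\times_XW\cong W$ and $P\times_XW\cong P\times_DW$. So the restriction of $L_P$ to $\Loc/D$ is Frobenius and over $\Loc$. By Theorem \ref{cartesian}, $P\to D$ is principal.

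For the converse, take as the $T_i$ the opens of $D$ given by Proposition \ref{mono}(2).
\end{proof}

\begin{proposition}\label{total}
Let $\G$ be any localic groupoid, and let $L_P\dashv R$ be the adjunction of a partial principal bundle over $X$. The following are equivalent:
\begin{enumerate}
\item[(1)] $P\to X$ is principal;
\item[(2)] $R\G^*\cong X^*$;
\item[(3)] $R$ preserves the coproduct $1+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) implies (2) by Theorem \ref{cartesian}. (2) implies (3) because $\G^*$ and $X^*$ preserve $1+1$.

Assume (3), and use the notation of Section 5. The points $(1,0)$ and $(0,1)$ embed $1+1$ in $\Si\times\Si$, and $K$ preserves regular monomorphisms. So the sections $(1,0)$ and $(0,1)$ embed $X+X$ in $\Lambda\times_X\Lambda$.

The first summand is then the trace of a join of rectangles $U\times_XU'$. This says that the opens $U_1\wedge U'_0$ cover $X$, and that each $U_0\wedge U'_1$ is empty. Since $U'_0\le U'_1$, the open $U_1\wedge U'_0$ is contained in $T_U$. So $\varphi$ is invertible over an open cover of $X$, and $X\in\T$. Step 3 of the proof of Theorem \ref{main} now gives (1).
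\end{proof}

\begin{example}
(i) The domain of a partial bundle need not be a sublocale. The bijection $1+1\to\Si$ satisfies Proposition \ref{mono}(2), and so does the map to $\mathbb{R}$ from the discrete locale of real numbers.

(ii) The hypothesis of Corollary \ref{domain} is needed. Let $X$ be the chain $0<1<2$ with its Alexandrov topology. Let $P$ be the coproduct of the locally closed sublocales $\{0,1\}$ and $\{1,2\}$, and let $\G$ be the kernel pair of $\pi:P\to X$, acting on $P=G_0$. The map $\pi$ splits over each of the two sublocales, so $P$ is partial principal.

Here $\Sigma_\G P=X$. But the pullback of $\pi$ to $\{0,2\}$ is $1+1\to\Si$, which is not a regular epimorphism. So $P$ is not a principal bundle over any subobject of $X$.
\end{example}

\section{Extending to two groupoids}

Let $\HH$ and $\G$ be arbitrary localic groupoids. A \emph{bibundle} is an object $P$ of $[\HH\times\G,\Loc]$, that is, a locale with commuting actions of $\HH$ and $\G$.

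\begin{definition}
A bibundle $P$ is \emph{admissible} if
\begin{enumerate}
\item[(i)] $P\to H_0$ is a partial principal $\G$-bundle; and
\item[(ii)] $\Sigma_\HH(\HH^*A\times V)\to A\times\Sigma_\HH V$ is invertible for every locale $A$ and every $\HH$-locale $V$ that admits an $\HH$-map to $P$.
\end{enumerate}
\end{definition}

Condition (ii) is automatic if $\HH$ is open or proper. In that case the Hilsum--Skandalis maps are the admissible bibundles that are principal over the whole of $H_0$.

The class of $V$ in (ii) is closed under pullback along maps into $\Sigma_\HH V$. So Proposition \ref{stable} shows that the coequalizers $V\to\Sigma_\HH V$ in (ii) are stable under all pullbacks. In particular, for an $\HH$-locale $W$, the action of $\G$ on $P\times_{H_0}W$ descends to
\[
P\otimes W:=\Sigma_\HH(P\times W).
\]

\begin{theorem}\label{two}
For any localic groupoids $\HH$ and $\G$, the assignment $P\mapsto P\otimes-$ is an equivalence from the category of admissible bibundles to the category of all Frobenius adjunctions $[\HH,\Loc]\rightleftarrows[\G,\Loc]$. Every such adjunction is stably Frobenius.
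\end{theorem}

\begin{proof}
Let $F:\Loc/H_0\to[\HH,\Loc]$ be the free functor $V\mapsto H_1\times_{H_0}V$. Its adjunction with the forgetful functor is Frobenius, since $(k,a,v)\mapsto(ka,k,v)$ is invertible.

Given $x:V\to H_0$, write $V_x$ for the resulting object of $\Loc/H_0$. A map $h:V\to H_1$ with source $x$ and target $y$ defines
\[
r_h:FV_y\to FV_x,\qquad(k,v)\mapsto(k\,h(v),v).
\]

\emph{From bibundles to adjunctions.} Let $P$ be admissible, and let $R_0$ be the right adjoint of $L_P:\Loc/H_0\to[\G,\Loc]$. Maps $V_x\to R_0A$ are $\G$-maps $\xi:x^*P\to A$. By the Yoneda lemma, the formula $(h\xi)(p)=\xi(h^{-1}p)$ makes $R_0A$ into an $\HH$-locale $RA$.

A map $W\to RA$ over $H_0$ is $\HH$-equivariant exactly when its transpose $P\times_{H_0}W\to A$ is $\HH$-invariant. Since the quotient is stable under pullback, $\HH$-invariant $\G$-maps $P\times_{H_0}W\to A$ correspond to $\G$-maps $P\otimes W\to A$. Thus $P\otimes-$ is left adjoint to $R$.

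Given $P\otimes W\to A\leftarrow B$, Proposition \ref{easy} provides an $\HH$-equivariant isomorphism
\[
P\times_{H_0}(W\times_{RA}RB)\cong(P\times_{H_0}W)\times_AB .
\]
Applying $\Sigma_\HH$, and using stability of the quotient again, shows that the adjunction is stably Frobenius.

\emph{Full faithfulness.} We have $P\otimes FV\cong P\times_{H_0}V$, and under this isomorphism $P\otimes r_h$ is $(p,v)\mapsto(h(v)^{-1}p,v)$. Let $\tau:P\otimes-\to P'\otimes-$ be natural. By Lemma \ref{rigid}, $\tau F$ is induced by a unique $\G$-map $f:P\to P'$ over $H_0$. Naturality at the maps $r_h$ says that $f$ is $\HH$-equivariant. Since $P\otimes F|W|\to P\otimes W$ is epic, $\tau=f\otimes-$.

\emph{From adjunctions to bibundles.} Let $L\dashv R$ be Frobenius. By Theorem \ref{main}, $LF\cong L_P$ for a partial principal $\G$-bundle $P$ over $H_0$.

Take $h:V\to H_1$ as above, and precompose it with all maps into $V$. The maps $Lr_h$ then form a natural transformation $L_{y^*P}\to L_{x^*P}$ of functors on $\Loc/V$. By Lemma \ref{rigid} it comes from a unique $\G$-map $y^*P\to x^*P$ over $V$, which we write $p\mapsto h^{-1}p$. By uniqueness these maps respect change of $V$, identities and composition. So they make $P$ a bibundle.

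An $\HH$-locale $W$ is the coequalizer of the pair
\[
F(H_1\times_{H_0}|W|)\rightrightarrows F|W|,\qquad(k,h,w)\mapsto(k,hw),\ (kh,w).
\]
This coequalizer is split in $\Loc/H_0$, so it is preserved by products with any $\HH$-locale. By Proposition \ref{transfer}(i), with $M=\Sigma_\G L$, it is therefore preserved by $|L-|$. The image of the pair is $(p,h,w)\mapsto(p,hw),\ (h^{-1}p,w)$. Hence $|LW|\cong\Sigma_\HH(P\times W)$, naturally in $W$, and the quotient map $P\times_{H_0}|W|\cong LF|W|\to LW$ is a $\G$-map.

It remains to check condition (ii). Put $K=R\G^*$. The counit gives an $\HH$-invariant map $P\times KA\to A$, and so an $\HH$-map $P\times KA\to P\times\HH^*A$. On underlying locales this is the Frobenius map of $LF$ at $\G^*A$ and $1$, so it is invertible. The Frobenius isomorphism $L(KA\times W)\cong\G^*A\times LW$ thus becomes the canonical map
\[
\Sigma_\HH(\HH^*A\times P\times W)\longrightarrow A\times\Sigma_\HH(P\times W).
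\]
This is (ii) for $V=P\times W$. Any $V$ that maps to $P$ is a retract of $P\times V$, so (ii) holds in general. Hence $P$ is admissible and $L\cong P\otimes-$.
\end{proof}

Taking $\G$ trivial shows that, for any localic groupoid $\HH$, the adjunction $\Sigma_\HH\dashv\HH^*$ is stably Frobenius as soon as it is Frobenius.

\section{Application to geometric morphisms}

Write $\Loc_\E$ for the category of locales in a topos $\E$. For $D$ in $\Loc_\F$, we identify $\Loc_\F/D$ with the category of locales in $Sh_\F(D)$ \cite[C1.6.3]{J02}. We need two further known results.
\begin{enumerate}
\item[(G1)] For every Grothendieck topos $\E$ there are an open localic groupoid $\G$ and an equivalence $\Loc_\E\simeq[\G,\Loc]$ that identifies pullback along $\E\to\Set$ with $\G^*$. See \cite{JT84}, \cite[C5.2.11, C5.3.16]{J02} and \cite[Proposition 5.2]{T15}.
\item[(G2)] The assignment $f\mapsto(\Sigma_f\dashv f^*)$ is a bijection, on isomorphism classes, from geometric morphisms $\F\to\E$ to stably Frobenius adjunctions $\Loc_\F\rightleftarrows\Loc_\E$ whose right adjoint preserves the Sierpi\'nski locale with its lattice structure. See \cite{T10} and \cite[Proposition 5.1]{T15}.
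\end{enumerate}

\begin{theorem}\label{topos}
Let $\F$ and $\E$ be Grothendieck toposes. An adjunction $L\dashv R:\Loc_\F\rightleftarrows\Loc_\E$ is Frobenius if and only if
\[
L\cong\Sigma_f\circ D^*
\]
for an exponentiable subterminal object $D$ of $\Loc_\F$ and a geometric morphism $f:Sh_\F(D)\to\E$. In that case the adjunction is stably Frobenius, and $D$ and $f$ are unique up to isomorphism. Moreover $D\cong1$ if and only if $R$ preserves $1+1$.
\end{theorem}

\begin{proof}
For such a $D$, the adjunction $D^*\dashv\Pi_D$ is Frobenius, as in the proof of Proposition \ref{mono}. This gives one direction.

Conversely, use (G1) to write $\Loc_\F\simeq[\HH,\Loc]$ and $\Loc_\E\simeq[\G,\Loc]$. By Theorem \ref{two}, a Frobenius adjunction is stably Frobenius and has $L\cong P\otimes-$ for an admissible $P$. By Corollary \ref{domain}, $P$ is principal over an exponentiable monomorphism $D_0=\Sigma_\G P\rightarrowtail H_0$.

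The quotient $P\to D_0$ is stable under pullback, so the action of $\HH$ descends to $D_0$. This gives a subterminal $\HH$-locale $D$ and an $\HH$-map $P\to D$. The object $D$ is exponentiable: for an $\HH$-locale $B$, give the exponential $B^{D_0}$ of $\Loc/H_0$ the action $(h\xi)(d)=h\,\xi(h^{-1}d)$.

Since $P\times D\cong P$, we have $L\cong L'D^*$, where $L'=L\Sigma_D$. The adjunction $L'\dashv D^*R$ is a composite of stably Frobenius adjunctions. For a locale $A$, the projection $P\times\HH^*A\to A$ transposes to a natural map $\HH^*A\to R\G^*A$. This becomes invertible over $D$, by Theorem \ref{cartesian} applied to $P\to D_0$. So $D^*R\G^*\cong D^*\HH^*$, and in particular $D^*R$ preserves the Sierpi\'nski locale with its lattice structure. By (G2), $L'\cong\Sigma_f$ for a geometric morphism $f$.

For uniqueness, suppose that $L\cong\Sigma_fD^*$. As $f$ commutes with the geometric morphisms to $\Set$, we get
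\[
\Sigma_\G LF\cong\Sigma_\HH(D\times F-)\cong|D|\times_{H_0}-.
\]
By Lemma \ref{rigid} this determines the subobject $|D|$ of $H_0$, and so determines $D$. Then $\Sigma_f\cong L\Sigma_D$ determines $f$, by (G2).

Finally, the forgetful functor $[\HH,\Loc]\to\Loc/H_0$ preserves $1+1$ and reflects isomorphisms. By Proposition \ref{total}, $R$ therefore preserves $1+1$ exactly when $P\to H_0$ is principal, that is, when $D\cong1$.
\end{proof}

\begin{corollary}
Up to isomorphism, geometric morphisms $\F\to\E$ between Grothendieck toposes are the same as Frobenius adjunctions $\Loc_\F\rightleftarrows\Loc_\E$ whose right adjoint preserves $1+1$.
\end{corollary}

\section{Further work}

We leave two questions open.

1. Theorem \ref{topos} fails for elementary toposes in general. Locales in the topos of finite sets are finite posets, and the order reversal of Remark \ref{sharp} is a counterexample. Over $\Set$ this behaviour is excluded by the countable power in Lemma \ref{phoa}(i). We do not know whether the theorem holds for all elementary toposes with a natural numbers object.

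2. Sections 2 and 3 apply to any cartesian category, but the later sections use frames, the coframe of sublocales and Hausdorff covers. It would be interesting to know which axiomatic categories of spaces satisfy Theorem \ref{main}.

\end{document}
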